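\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cleveref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Alg}{\mathsf{Alg}}

\begin{document}
\title{Complexity of Round-Robin Allocation: Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Li, Manurangsi, Scarlett, and Suksompong showed that computing the round-robin allocation of $m$ items to $n$ agents requires $\Omega(nm+m\log m)$ comparison queries, even for randomized algorithms that may err.
Their proof uses two deep theorems on linear extensions of posets, due to Stanley and to Kahn and Saks.
We give a one-page proof that relies on no outside result.
An item must often be compared with the item ranked just below it, and finding that item is no easier than binary search.
We also give short proofs of their noiseless upper bounds and their noisy lower bounds.
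\end{abstract}

\section{Introduction}

Several musicians are giving up their shared studio, and they agree to divide its record collection by taking turns, each choosing her favorite among the records that are left.
They ask a friend to work out the result by posing questions of the form ``Do you prefer this record to that one?''
The friend only has to announce who gets what, and he is even allowed to be wrong once in a while.
Can he get by with far fewer questions than it would take to sort the collection?

The musicians' procedure is the \emph{round-robin algorithm}, a basic tool of \emph{fair division}~\cite{AmanatidisAzBi23}.
Li, Manurangsi, Scarlett, and Suksompong~\cite{LiMaSc25} initiated the study of its query complexity and answered the question in the negative: with $n$ agents and $m$ items, $\Omega(nm+m\log m)$ comparisons are necessary.
The difficult term is $m\log m$.
The usual count of outputs does not give it, since two agents admit only $2^m$ allocations.
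Li et al.\ instead prove that as long as a common ranking is not completely determined, every output is wrong with constant probability.
This step combines Stanley's unimodality theorem~\cite{Stanley81} with the balancing theorem of Kahn and Saks~\cite{KahnSa84}, both of which rest on the Aleksandrov--Fenchel inequalities for mixed volumes.
Is such machinery needed?

\subsection{Overview of Results}

Our main contribution is an elementary proof of the $\Omega(nm+m\log m)$ bound (\Cref{thm:main}).
It covers all $m\ge n\ge2$, the expected number of queries, and every constant success probability above $1/2$.
The idea is to look at one item at a time.
Once the order of the other items is fixed, the comparisons that involve this item form a binary search, and the search must often reach the item's lower neighbor.
Thus, each item takes part in $\Omega(\log m)$ comparisons on average.
The argument needs no posets, no amplification of the success probability, and no reduction to worst-case query counts.
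It appears in \Cref{sec:lower}, which can be read directly after \Cref{sec:prelim}.

We also simplify the two noiseless algorithms of Li et al.\ (\Cref{sec:upper}) and the proofs of their noisy lower bounds (\Cref{sec:noisy}).
\Cref{table:summary} compares the proofs; all of the asymptotic bounds in it are theirs.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Bound} & \textbf{Tools in \cite{LiMaSc25}} & \textbf{Tools here} \\ \hline\hline
$\Omega(nm+m\log m)$ & Stanley, Kahn--Saks & Counting \\ \hline
$O(nm\log(2m/n))$ & Linear-time selection & Sorting $n$ groups \\ \hline
$O(nm+m\log m)$, random prefs. & Selection, a recurrence & Tournament trees \\ \hline
$\Omega(nm\log\frac1\delta+m\log\frac m\delta)$, noisy & Bandits, posteriors & Jensen's inequality \\ \hline
\end{tabular}
\vspace{3mm}
\caption{The bounds proved in this paper, where $\delta$ is the error probability.
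We write $\log(2m/n)$ in place of $\log(m/n)$ so as to include the case $m=n$.}
\label{table:summary}
\end{table}

\subsection{Related Work}

The closest work is that of Li et al.~\cite{LiMaSc25}; our descriptions refer to its arXiv version.
We take the model and the families of hard instances from there.
For the $\Omega(nm)$ term, we also use their perturbation and their count of agent--item pairs, and merely apply these to the randomized algorithm directly.
Our argument departs from theirs for the $\Omega(m\log m)$ term.
We are not aware of another published proof of that bound.

Both ingredients of our argument are classical.
That neighboring elements must be compared is a familiar fact about sorting, and the count of nodes in a search tree is the textbook lower bound for searching~\cite{Knuth98}.
Closest in spirit are the randomized lower bounds for element uniqueness by Manber and Tompa~\cite{ManberTo85} and for finding collisions by Jacob~\cite{Jacob07}; in those problems too, the answer can be changed at any pair of neighbors that was not compared.
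For two agents with identical preferences, our problem is to find the elements of odd rank.
Thite~\cite{Thite06} and M\"orig et al.~\cite{MorigRaSm09} proved $\Omega(m\log m)$ bounds for recognizing the odd-ranked elements and for summing the even-ranked ones, respectively, in deterministic algebraic computation trees.

Our algorithms adapt multiway merging and tree selection~\cite{Knuth98}.
Our noisy lower bounds use a change of measure, a standard method in noisy computation~\cite{FeigeRaPe94} and in the bandit literature~\cite{KaufmannCaGa16}.
Finally, far fewer queries may suffice if one only seeks some fair allocation and can compare entire bundles~\cite{BuLiLi24,LinLiTa26}.

\section{Preliminaries}
\label{sec:prelim}

There are agents $1,\dots,n$ and items $1,\dots,m$, where $m\ge n\ge2$.
An \emph{instance}~$\nu$ gives each agent $i$ a utility $u_i(j)\ge0$ for each item $j$; her utilities are distinct, so they induce a ranking.
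The agents pick in the cyclic order $1,\dots,n,1,\dots$, each taking her best remaining item, and $L_\nu$ denotes the resulting allocation.
If all agents have the same ranking, the item in position $t$ goes to the agent congruent to $t$ modulo $n$.
In particular, \emph{swapping two adjacent items of a common ranking changes the allocation}.
Preferences are \emph{uniformly random} if the $n$ rankings are independent and uniform.

A \emph{comparison query} reveals which of two given items a given agent prefers, and a \emph{value query} reveals one utility $u_i(j)$.
Algorithms may be adaptive and randomized.
An algorithm $\Alg$ has \emph{error} at most $\delta$ if, on every instance $\nu$, it outputs $L_\nu$ with probability at least $1-\delta$; it need not output the order of the picks.
Its \emph{cost} is the maximum, over all instances, of its expected number of queries.
When proving lower bounds, we may assume that the cost is finite.
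Logarithms are to base $2$.

\section{Noiseless Setting}

Throughout this section, all queries are answered correctly.

\subsection{Upper Bounds}
\label{sec:upper}

We start with arbitrary preferences.

\begin{theorem}[\cite{LiMaSc25}]
\label{thm:upper}
The round-robin allocation can be computed deterministically with $O(nm\log(2m/n))$ comparison queries and time.
\end{theorem}

\begin{proof}
Split the items arbitrarily into $n$ groups of size at most $\lceil m/n\rceil$, and sort every group for every agent, best item first.
This takes $O(nm\log(2m/n))$ time.
On an agent's turn, discard allocated items from the front of each of her $n$ lists, and give her the best of the at most $n$ front items.
This is her best remaining item.
There are at most $nm$ discards in total, and the rest of each of the $m$ turns takes $O(n)$ time. \qed
\end{proof}

For random preferences, we use the fact that a typical player in a knockout tournament wins few matches.

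\begin{theorem}[\cite{LiMaSc25}]
\label{thm:upper-random}
For uniformly random preferences, the round-robin allocation can be computed deterministically with $O(nm+m\log m)$ comparison queries and time in expectation.
\end{theorem}

\begin{proof}
For each agent, maintain a tree whose leaves are the remaining items, in which every internal node has two children and stores her favorite leaf below it.
Initially, all trees have a fixed shape of height $\lceil\log m\rceil$, and building them takes $O(nm)$ time.
The picking agent takes the item $j$ at her root.
In every tree, we then delete the leaf $j$, replace its parent by its sibling, and recompute from the bottom up the surviving nodes that stored $j$.
These nodes form a path, so the update for agent $i$ takes $O(1+w_i(j))$ time, where $w_i(j)$ is the number of her internal nodes that stored $j$.

Heights never increase, so $w_i(j)\le\lceil\log m\rceil$ for the picker.
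For any other agent $i$, condition on her ranking and on the earlier picks; these determine her tree.
The only constraint on the picker's ranking is that each of her earlier picks was the best item available at the time.
This constraint is symmetric in the $s$ remaining items, so $j$ is uniform among them.
As the tree of agent $i$ has $s-1$ internal nodes, the expectation of $w_i(j)$ is $(s-1)/s<1$.
Each turn therefore takes $O(n+\log m)$ expected time. \qed
\end{proof}

\subsection{Lower Bounds}
\label{sec:lower}

We now come to the main theorem, which is Theorems 3 and 4 of Li et al.~\cite{LiMaSc25} with explicit constants.

\begin{theorem}
\label{thm:main}
Let $\delta<1/2$ and $\gamma:=1-2\delta$.
With noiseless comparison queries, every algorithm with error at most $\delta$ has cost at least
\[
\max\left\{\frac{\gamma nm}{8},\ \frac{\gamma m}{4}\log\frac{\gamma m}{2}\right\}.
\]
In particular, for every constant $\delta<1/2$, the cost is $\Omega(nm+m\log m)$.
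\end{theorem}

Both terms come from the following observation.

\begin{lemma}
\label{lem:distinguish}
If $L_\nu\ne L_{\nu'}$, then with probability at least $\gamma$, the run of $\Alg$ on $\nu$ includes a query whose answers in $\nu$ and $\nu'$ differ.
\end{lemma}

\begin{proof}
Run $\Alg$ on both instances with the same random bits.
With probability at least $1-2\delta$, both outputs are correct and hence different.
But the two runs coincide until some query receives different answers. \qed
\end{proof}

\begin{proof}[of \Cref{thm:main}]
\emph{The first term.}
Fix any instance $\nu$.
Call a pair $(i,j)$ \emph{sensitive} if item $j$ is neither among the first $i-1$ picks nor allocated to agent $i$.
The number of sensitive pairs is at least
\begin{equation}
\label{eq:count}
nm-\frac{n(n-1)}{2}-m=(n-1)\Bigl(m-\frac n2\Bigr)\ge\frac{nm}{4}.
\end{equation}
For such a pair, raising $u_i(j)$ until $j$ is the favorite of agent $i$ makes her take $j$ in the first round, which changes the allocation.
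By \Cref{lem:distinguish}, $\Alg$ asks agent $i$ about item $j$ with probability at least $\gamma$.
A query concerns two pairs, so $\Alg$ makes at least $\gamma nm/8$ queries on $\nu$ in expectation.

\medskip\noindent
\emph{The second term.}
Assume that $\gamma m\ge2$, as otherwise the term is negative.
Give all agents the same uniformly random ranking.
Fix an item $x$, and let $T_x$ be the number of queries that involve $x$.
Let $F$ be the event that $x$ is compared with its \emph{successor}, the item ranked immediately below it.

Item $x$ has a successor with probability $1-1/m$.
Swapping the two items changes the allocation, but it affects only the comparisons between them.
Hence, by \Cref{lem:distinguish},
\begin{equation}
\label{eq:must}
\PP[F]\ge\gamma\Bigl(1-\frac1m\Bigr)\ge\gamma-\frac1m.
\end{equation}

Next, condition on the random bits of $\Alg$ and on the relative order of the items other than $x$.
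The position of $x$ is still uniform among $m$ possibilities, and every query that does not involve $x$ has a fixed answer.
Therefore, the $t$-th query involving $x$, if there is one, is determined by the answers to the previous $t-1$ such queries.
Over all positions of $x$, the first $k$ such queries can thus compare $x$ with at most $1+2+\dots+2^{k-1}=2^k-1$ different items.
Each of these items is the successor of $x$ for just one position of $x$.
It follows that for every integer $k\ge0$,
\begin{equation}
\label{eq:cannot}
\PP[F\text{ and }T_x\le k]\le\frac{2^k-1}{m}.
\end{equation}

Subtracting \eqref{eq:cannot} from \eqref{eq:must} gives $\PP[T_x>k]\ge\gamma-2^k/m$.
For $k=\lfloor\log(\gamma m/2)\rfloor$, this is at least $\gamma/2$, and so
\[
\E[T_x]\ge\frac\gamma2(k+1)\ge\frac\gamma2\log\frac{\gamma m}{2}.
\]
The total number of queries is $\frac12\sum_xT_x$, which yields the second term.

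Finally, let $\gamma$ be a constant.
If $m\ge4/\gamma^2$, the second term is at least $\frac\gamma8m\log m$; otherwise, $\log m=O(1)$ and the first term is already $\Omega(nm+m\log m)$. \qed
\end{proof}

The proof of the first term applies unchanged to value queries.
Moreover, it bounds the expected number of queries on \emph{every} instance, and hence also for uniformly random preferences.

\section{Noisy Setting}
\label{sec:noisy}

Now let each query be corrupted independently with a constant probability $\rho\in(0,1/2)$.
A corrupted comparison returns the wrong answer, while a corrupted value query returns a number chosen by an adversary who knows the instance.
Error and cost are measured against the worst adversary.
As in \cite{LiMaSc25}, we assume that $0<\delta<1/2-c$ for a constant $c>0$, so that $\log\frac{1-\delta}{\delta}=\Omega(\log\frac1\delta)$.
The $O(nm\log(m/\delta))$ upper bounds of Li et al.\ already have short proofs, so we treat only the lower bounds.

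\begin{theorem}[\cite{LiMaSc25}]
\label{thm:noisy}
With noisy comparison queries or noisy value queries, every algorithm with error at most $\delta$ has cost $\Omega(nm\log(1/\delta)+m\log(m/\delta))$.
\end{theorem}

Our adversaries ignore the history, so each query has a fixed answer distribution on each instance.
Let $\theta:=\rho/(1-\rho)<1$, and write $\PP_\nu$ and $\E_\nu$ for probability and expectation on instance $\nu$.
The next lemma takes the place of \Cref{lem:distinguish}.

\begin{lemma}
\label{lem:noisy}
Let $Q$ be a set of queries.
Suppose that each query outside $Q$ has the same answer distribution on $\nu$ and $\nu'$, and that each query in $Q$ has the same two possible answers on both instances, each with probability $\rho$ or $1-\rho$.
If $T$ denotes the number of times that $\Alg$ makes a query in $Q$, then
\[
\PP_{\nu'}[\Alg\text{ outputs }L_\nu]\ge(1-\delta)\,\theta^{2\E_\nu[T]}.
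\]
\end{lemma}

\begin{proof}
For fixed random bits, every terminating run is at least $\theta^T$ times as likely on $\nu'$ as on $\nu$.
Let $C$ be the event that the output is $L_\nu$.
Summing over the runs in $C$, averaging over the random bits, and applying Jensen's inequality, we get
\[
\PP_{\nu'}[C]\ge\PP_\nu[C]\cdot\E_\nu[\theta^T\mid C]\ge(1-\delta)\,\theta^{\E_\nu[T\mid C]}.
\]
Since $\PP_\nu[C]\ge1/2$, we have $\E_\nu[T\mid C]\le2\E_\nu[T]$. \qed
\end{proof}

\begin{proof}[of \Cref{thm:noisy}]
Let $q$ be the cost, and let $\nu$ be the instance with $u_i(j)=m+1-j$ for all $i$ and $j$.

\emph{The first term.}
For a sensitive pair $(i,j)$, obtain $\nu'$ from $\nu$ by raising $u_i(j)$ to $m+1$.
In the value model, a corrupted query about any item $j'$ returns whichever of $m+1-j'$ and $m+1$ is false.
Let $T_{ij}$ count the queries to agent $i$ that involve item $j$.
As $L_{\nu'}\ne L_\nu$, \Cref{lem:noisy} gives $\delta\ge(1-\delta)\theta^{2\E_\nu[T_{ij}]}$, so $\E_\nu[T_{ij}]=\Omega(\log(1/\delta))$.
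Each query is counted for at most two pairs, and thus \eqref{eq:count} implies that $q=\Omega(nm\log(1/\delta))$.

\emph{The second term.}
Let $h:=\lfloor m/2\rfloor$.
For $s\in\{0,1\}^h$, obtain an instance from $\nu$ by exchanging, for all agents, the utilities of items $2t-1$ and $2t$ whenever $s_t=1$.
We identify this instance with $s$; distinct strings have distinct allocations.
In the value model, a corrupted query about one of the items $2t-1,2t$ returns the utility of the other, and a corrupted query about an unpaired item returns $0$.
Let $T_t$ count the queries that involve no item besides $2t-1$ and $2t$, and let $s^t$ be $s$ with bit $t$ flipped.
The allocations $L_{s^1},\dots,L_{s^h}$ are distinct wrong outputs on $s$, so \Cref{lem:noisy} gives
\[
\delta\ge\sum_{t=1}^h\PP_s[\Alg\text{ outputs }L_{s^t}]\ge(1-\delta)\sum_{t=1}^h\theta^{2\E_{s^t}[T_t]}.
\]
Now average over $s$.
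Since $s\mapsto s^t$ is a bijection and $\sum_t\E_s[T_t]\le q$ for every $s$, the exponents have mean at most $2q/h$ over all pairs $(s,t)$.
By Jensen's inequality, $\delta\ge(1-\delta)\,h\,\theta^{2q/h}$, that is,
\[
q\ge\frac{h}{2\log(1/\theta)}\log\frac{(1-\delta)h}{\delta}=\Omega\Bigl(m\log\frac m\delta\Bigr).
\]
Together, the two terms prove the theorem. \qed
\end{proof}

\section{Conclusion and Future Directions}

We have seen that the comparison lower bound for round-robin follows from moving one item and counting the nodes of a binary tree.
For the $m\log m$ term, the only property of round-robin that we used is that swapping neighbors in a common ranking changes the output.
The same proof therefore applies to every picking sequence in which no agent picks twice in a row.
Our arguments do not close the gaps left by Li et al.
In particular, it would be interesting to know where the worst-case complexity lies between $nm+m\log m$ and $nm\log(2m/n)$, and whether $\Omega(m\log m)$ comparisons are still necessary when the agents' rankings are independent and uniform.

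\begin{thebibliography}{99}

\bibitem{AmanatidisAzBi23}
Amanatidis, G., Aziz, H., Birmpas, G., Filos-Ratsikas, A., Li, B., Moulin, H., Voudouris, A.A., Wu, X.:
Fair division of indivisible goods: Recent progress and open questions.
Artificial Intelligence \textbf{322}, 103965 (2023)

\bibitem{BuLiLi24}
Bu, X., Li, Z., Liu, S., Song, J., Tao, B.:
Logarithmic comparison-based query complexity for fair division of indivisible goods.
In: WINE (2024). arXiv:2404.18133

\bibitem{FeigeRaPe94}
Feige, U., Raghavan, P., Peleg, D., Upfal, E.:
Computing with noisy information.
SIAM Journal on Computing \textbf{23}(5), 1001--1018 (1994)

\bibitem{Jacob07}
Jacob, R.:
Optimal randomized comparison based algorithms for collision.
In: MFCS (2007)

\bibitem{KahnSa84}
Kahn, J., Saks, M.:
Balancing poset extensions.
Order \textbf{1}(2), 113--126 (1984)

\bibitem{KaufmannCaGa16}
Kaufmann, E., Capp\'e, O., Garivier, A.:
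On the complexity of best-arm identification in multi-armed bandit models.
Journal of Machine Learning Research \textbf{17}(1), 1--42 (2016)

\bibitem{Knuth98}
Knuth, D.E.:
The Art of Computer Programming, Volume 3: Sorting and Searching, 2nd edn.
Addison-Wesley (1998)

\bibitem{LiMaSc25}
Li, Z., Manurangsi, P., Scarlett, J., Suksompong, W.:
Complexity of round-robin allocation with potentially noisy queries.
Information and Computation (2025). Preliminary version in SAGT 2024. arXiv:2404.19402

\bibitem{LinLiTa26}
Lin, Z., Liu, S., Tao, B., Zhou, S.:
Logarithmic comparison-query complexity for EF1 allocations.
arXiv:2611.04753 (2026)

\bibitem{ManberTo85}
Manber, U., Tompa, M.:
The complexity of problems on probabilistic, nondeterministic, and alternating decision trees.
Journal of the ACM \textbf{32}(3), 720--732 (1985)

\bibitem{MorigRaSm09}
M\"orig, M., Rautenbach, D., Smid, M., Tusch, J.:
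An $\Omega(n\log n)$ lower bound for computing the sum of even-ranked elements.
arXiv:0901.0930 (2009)

\bibitem{Stanley81}
Stanley, R.P.:
Two combinatorial applications of the Aleksandrov--Fenchel inequalities.
Journal of Combinatorial Theory, Series A \textbf{31}(1), 56--65 (1981)

\bibitem{Thite06}
Thite, S.:
Tight bounds on the complexity of recognizing odd-ranked elements.
arXiv:cs/0606038 (2006)

\end{thebibliography}

\end{document}
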